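\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\const}{\tilde{O}(1)}

\title{A polynomial time approximation scheme for the min-max multiple TSP in the Euclidean plane with any number of salesmen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial time approximation scheme (PTAS) for the min-max multiple traveling salesman problem in the Euclidean plane, with the number $k$ of salesmen as part of the input. This answers a question of Monroe and Mount. Previously, a PTAS was known for constant $k$, and tour splitting gave ratio $2+\eps$ for general $k$. Our scheme allows the salesmen to have arbitrary speeds and to start from any fixed number of depots. If the number of depots is unbounded, then no PTAS exists unless P$=$NP.

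Following the approach of Sitters to capacitated vehicle routing, we sort the tours into a constant number of types and swap segments between tours of the same type. This replaces the $k$ length constraints by a constant number of budgets in an $m$-paths problem. We solve that problem in polynomial time by rounding cumulative flows along the boundaries of dissection squares.
\end{abstract}

\section{Introduction}

In the min-max multiple traveling salesman problem (min-max mTSP), $k$ salesmen share the work of visiting $n$ points, and the last of them should be home as early as possible. The study of its approximability goes back to Frederickson, Hecht and Kim~\cite{FHK78} in 1978. They cut a single TSP tour into $k$ parts and obtain the ratio $\alpha+1-1/k$, where $\alpha$ is the ratio for TSP. Together with the PTAS of Arora~\cite{Arora98} or Mitchell~\cite{Mitchell99}, this gives $2+\eps$ in the Euclidean plane. We know of no better published ratio for the plane when $k$ is part of the input.

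Approximation schemes are known in two restricted settings. Becker and Paul~\cite{BP19} gave a PTAS for tree metrics. Monroe and Mount~\cite{MM21} gave a scheme for the plane with running time $n((k/\eps)\log(n/\eps))^{O(k^2/\eps)}$, which is a PTAS for constant $k$. They ask whether there is a scheme whose running time is polynomial in both $n$ and $k$, and they propose salesmen with different speeds as a further direction.

For different speeds and one depot, G{\o}rtz et al.~\cite{GMNR16} gave a constant factor approximation in general metrics, and the constant was recently improved by Li~\cite{Li26}. On a star, this problem is makespan scheduling on related machines, for which Hochbaum and Shmoys~\cite{HS88} designed a PTAS. For equal speeds and many depots, constant factors follow from work on min-max covers by trees and paths~\cite{EGKRS04,AHL06}.

There has been much recent progress on the capacitated vehicle routing problem (CVRP), in which the total length is minimized. Sitters~\cite{Sitters25} reduced Euclidean CVRP to the \emph{$m$-paths problem}, which asks for $m$ paths with common endpoints that cover a point set, and obtained an approximation scheme for the plane with running time $n^{f(\eps)\log\log n}$. Friggstad et al.~\cite{FGMRS26} have since announced a PTAS for Euclidean CVRP. A scheme for total length does not give one for the min-max objective. In the CVRP, one may spoil a small fraction of the tours or open a few new ones. Here, the fleet is fixed and a single long tour ruins the solution.

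\paragraph*{Model and results}
An instance consists of a set of \emph{input points} in $\RR^2$ and a list of $k$ salesmen. Salesman $i$ has a depot $r_i\in\RR^2$ and a speed $v_i>0$. A solution gives each salesman a closed tour through his depot such that every input point is on some tour. We minimize the \emph{makespan}, which is the maximum over $i$ of the length of tour $i$ divided by $v_i$. The optimum is denoted by $\OPT$. We write $d$ for the number of distinct depots and let $n$ be an upper bound on both $k$ and the number of input points. The classic problem has $d=1$ and equal speeds.

Paths and tours may intersect themselves and each other. The notation $\const$ stands for a constant that depends only on $\eps$ and $d$. As is customary for Euclidean problems, we ignore the finite precision of square roots.

\begin{theorem}\label{th:main}
For all fixed $\eps>0$ and $d$, there is a deterministic polynomial time $(1+\eps)$-approximation algorithm for the min-max mTSP in the Euclidean plane with $d$ depots. The number of salesmen and their speeds are part of the input.
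\end{theorem}

This settles the question of~\cite{MM21} and its extension to different speeds. The restriction on the depots cannot be dropped.

\begin{theorem}\label{th:hard}
If $d$ is part of the input, then it is NP-hard to approximate the min-max mTSP in the plane within any factor less than $\sqrt5/2$, even for equal speeds.
\end{theorem}

The exponent of our running time is exponential in a polynomial of $d/\eps$, so the scheme is of theoretical interest only.

\subsection{Outline of the algorithm and proof}

Our starting point is the central idea of Sitters~\cite{Sitters25}. Tours are forced through a constant number of \emph{anchor points}, and tours with the same sequence of anchor points are of the same \emph{type}. Such tours can swap the segments between consecutive anchor points. Hence, a constraint on each single tour can be relaxed to a constraint on the total over a type.

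In Section~\ref{sec:reduction} we apply this idea to length instead of load. We place anchor points at regular time intervals along each tour, and give the $j$-th segments of all tours of one type a common budget. We then show that paths which respect the budgets can be reassembled so that \emph{every} tour is close to the average of its type. For equal speeds, this reduces the problem to an $m$-paths problem with a constant number of budgets.

Section~\ref{sec:dp} solves that problem. As in~\cite{Sitters25}, we view the paths as a connected flow, run the dynamic program (DP) of Arora~\cite{Arora98} with rounded flow values, and repair flow conservation afterwards. In~\cite{Sitters25}, each flow value is rounded separately, which takes $O(\log\log n)$ bits for each of $O(\log n)$ portals. We round the \emph{prefix sums} of the flow along the boundary of a square. This takes $O(1)$ bits per portal on average, and the error is repaired by moving flow between neighboring portals. The counting argument is of the kind used in classical bounds on metric entropy~\cite{KT59}. Our proof does not rely on~\cite{FGMRS26}. We have not seen the proof in that paper, and it may overlap with this step.

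In Section~\ref{sec:speeds} we allow arbitrary speeds. Tours then have many different scales and the number of types is no longer constant. We divide the plane into rings around the depots and sweep over the rings, much as Hochbaum and Shmoys~\cite{HS88} sweep over bin sizes. Each ring is visited by a constant number of types of its own scale. The work that much faster salesmen do in the ring is pooled into one tour per depot. Theorem~\ref{th:hard} is proved in Section~\ref{sec:general}.

\section{A polynomial time reduction to the budgeted $m$-paths problem}\label{sec:reduction}

We assume that $1/\eps$ is an integer and that $\eps\le 1/(100d^2)$. We prove a ratio of $1+O(d^2\eps)$, which gives Theorem~\ref{th:main} after rescaling $\eps$. Input points that coincide with a depot are deleted. The reduction for equal speeds is summarized in Algorithm~\ref{alg:equal}. Its lemmas are used again in Section~\ref{sec:speeds}.

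\begin{algorithm}[h]
\caption{Equal speeds and length limit $T$}\label{alg:equal}
\begin{algorithmic}
\For{every choice of the number of salesmen of each type}
\State Solve a budgeted $m$-paths problem (Section~\ref{sec:dp}).
\State If a solution is found, then swap segments to balance the tours, and return them.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Reducing to length limits}\label{sec:limits}

Let $M_0=\max_p\min_i 2|p-r_i|/v_i$, where $p$ ranges over the input points. Clearly $\OPT\ge M_0$. Serving each point by a separate round trip shows that $\OPT\le nM_0$. We try the values $M=(1+\eps)^jM_0$ for $j=0,1,\dots,\lceil\log_{1+\eps}n\rceil$, and give salesman $i$ the \emph{limit} $T_i=v_iM$. It is therefore enough to solve the following problem.

\begin{quote}
Given limits $T_i$ for which covering tours of lengths at most $T_i$ exist, find covering tours of lengths at most $(1+O(d^2\eps))T_i$.
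\end{quote}

\subsection{Defining the subproblems}

Consider a depot $r$ and a limit $T$, and let $\tau=\eps^2T$. The \emph{anchor points} for $(r,T)$ are the points of $r+\eps\tau\ZZ^2$ in the axis-parallel square of side $2T$ centered at $r$.

\begin{definition}
A \emph{type} for $(r,T)$ is a sequence of anchor points $a_0,a_1,\dots,a_\ell$ with $a_0=a_\ell=r$, with $0\le \ell\le 2/\eps^2$, and with $|a_{j-1}-a_j|\le 2\tau$ for all $j$.
\end{definition}

There are $\const$ types for each pair $(r,T)$.

\begin{lemma}\label{lem:type}
Consider a tour through $r$ of length $W\le 2T$. There are a type with $\ell=\lceil W/\tau\rceil$ and, for $j=1,\dots,\ell$, a path from $a_{j-1}$ to $a_j$ of length at most $(1+2\eps)\tau$, such that the concatenation of the paths contains the tour.
\end{lemma}
\begin{proof}
Starting at $r$, cut the tour into $\ell$ parts of length at most $\tau$. Every cut point is within distance $T$ of $r$, and hence within distance $\eps\tau$ of an anchor point. Extend each part at both ends to these anchor points.
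\end{proof}

We call these paths the \emph{segments} of the tour. If $m\ge1$ tours have the same type, then their $j$-th segments form a \emph{bundle}. It consists of $m$ paths from $a_{j-1}$ to $a_j$ of total length at most $(1+2\eps)m\tau$. An input point is \emph{eligible} for the bundle if it is within distance $2\tau$ of $a_{j-1}$. All input points on the segments are eligible.

\bigskip\noindent\textbf{Budgeted $m$-paths problem.}
An instance consists of a set $X$ of at most $n$ points, a number $D>0$, and $q$ \emph{classes}. Class $c$ has
\begin{itemize}\setlength\itemsep{0mm}
\item[-] endpoints $a_c,b_c\in\RR^2$, a number $m_c\in\{1,\dots,n\}$, and a budget $B_c\ge0$;
\item[-] a set $X_c\subseteq X$ of eligible points.
\end{itemize}
The point $b_c$ and all points of $X_c$ are within distance $D$ of $a_c$. A solution assigns each point of $X$ to a class for which it is eligible, and gives for each class $c$ exactly $m_c$ paths from $a_c$ to $b_c$ that together visit the points assigned to $c$. The solution is \emph{feasible} if the paths of each class $c$ have total length at most $B_c$. It is \emph{$\eta$-feasible} if this total is at most $(1+\eta)B_c+\eta D$ for each $c$.

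\begin{theorem}\label{th:paths}
For fixed $q$ and $0<\eta\le1$, there is a deterministic polynomial time algorithm that either returns an $\eta$-feasible solution or fails. It does not fail if a feasible solution exists.
\end{theorem}

The proof is given in Section~\ref{sec:dp}.

\subsection{Turning bundles into balanced tours}

The budget of a bundle says nothing about its individual paths, and one of them may carry almost all of the length. We first correct this inside each bundle. The \emph{spread} of a family of paths is the length of the longest minus the length of the shortest.

\begin{lemma}\label{lem:spread}
Suppose that $m$ paths from $a$ to $b$ have total length $W$ and lie in the disk of radius $2\tau$ around $a$. Then we can construct $m$ paths from $a$ to $b$ whose union contains the given paths, with total length at most $(1+4\eps)W$ and spread at most $2\eps T$.
\end{lemma}
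\begin{proof}
As long as some path is longer than $\eps T+2\tau$, cut off its initial part of length $\eps T+2\tau$. Let $x$ be the cut point. Close the removed part to a loop by the straight line from $x$ to $a$, and let the remaining path begin with the straight line from $a$ to $x$. The path becomes shorter by at least $\eps T$, so there are at most $W/(\eps T)$ cuts. Each cut adds at most $4\tau=4\eps^2T$ to the total length of paths and loops. The increase is therefore at most $4\eps W$.

Now every path and every loop has length at most $\eps T+4\tau\le2\eps T$. Insert the loops one by one, each at the start of a path that is currently shortest. The spread is at most $2\eps T$ initially, and each insertion preserves this bound.
\end{proof}

A tour has up to $2/\eps^2$ segments, so we cannot allow the spreads of the bundles to add up. Swapping segments prevents this.

\begin{lemma}\label{lem:assemble}
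Let $a_0,\dots,a_\ell$ be a type for $(r,T)$. Suppose that for each $j$ we are given $m$ paths from $a_{j-1}$ to $a_j$, of total length at most $(1+6\eps)m\tau$, that visit a given set of eligible points. Then we can construct in polynomial time $m$ tours that together visit all these points. Each tour passes through $a_0,\dots,a_\ell$ and has length at most $(1+13\eps)\ell\tau+2\eps T$.
\end{lemma}
\begin{proof}
Shortcut the paths of bundle $j$ so that their inner vertices are among the given points. By convexity they lie in the disk of radius $2\tau$ around $a_{j-1}$. Apply Lemma~\ref{lem:spread} to every bundle.

Suppose that the first $j-1$ bundles have been concatenated into $m$ paths of lengths $x_1\le\dots\le x_m$, with spread at most $2\eps T$. Let the paths of bundle $j$ have lengths $y_1\ge\dots\ge y_m$, and append the $i$-th of them to the $i$-th concatenated path. For all $i,i'$ we have $(x_i-x_{i'})(y_i-y_{i'})\le0$. Hence
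\[
|(x_i+y_i)-(x_{i'}+y_{i'})|\le\max\{|x_i-x_{i'}|,|y_i-y_{i'}|\}\le2\eps T .
\]
By induction, the final tours have spread at most $2\eps T$. Their average length is at most $(1+4\eps)(1+6\eps)\ell\tau\le(1+13\eps)\ell\tau$.
\end{proof}

We can now prove Theorem~\ref{th:main} for equal speeds. All salesmen have the same limit $T$. For each depot, enumerate how many of its salesmen have each of the types with $\ell\tau\le T$. There are $n^{\const}$ choices in total. For each choice, make one class for each bundle, with budget $(1+2\eps)m\tau$ if the bundle has $m$ paths, and let $D=2\tau$. There are $\const$ classes, and by Lemma~\ref{lem:type} some choice has a feasible solution.

Apply Theorem~\ref{th:paths} with $\eta=\eps$. In any returned solution, a bundle has length at most $(1+\eps)(1+2\eps)m\tau+2\eps\tau\le(1+6\eps)m\tau$. Lemma~\ref{lem:assemble} then gives tours of length at most $(1+15\eps)T$.

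\section{A polynomial time algorithm for the budgeted $m$-paths problem}\label{sec:dp}

In this section we prove Theorem~\ref{th:paths}. The numbers $q$ and $\eta$ are constants.

\paragraph*{The algorithm in brief}
For each class we construct a connected directed graph that is almost a flow of value $m_c$ from $a_c$ to $b_c$. For each dissection square, the DP stores connections between portals, an approximation of the net flow through the portals, and the length used. The approximations for a square and for its children need not agree. Whenever they differ, the DP pays for arcs that repair the difference.

\subsection{Grid, dissection and portals}

\paragraph*{Scaling}
If some point is eligible for no class, then we fail. Join two classes if the disks of radius $D$ around their points $a_c$ intersect. Different components of this graph share no eligible points and can be solved separately. So we may assume that all points and endpoints lie in a square of side $2qD$.

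Let $\Delta$ be the smallest power of two that is at least $20qn/\eta$, and scale this square to $[0,\Delta]^2$. Then $\eta D\ge10n$. After shortcutting, the paths of a class consist of at most $n+m_c\le2n$ straight edges. Hence we may assume that $B_c\le3n\Delta$.

The unit squares of the integer grid are called \emph{cells}. We move every point of $X$ and every endpoint $a_c,b_c$ to the center of a cell of $[0,\Delta]^2$ that contains it. Eligibility is not changed.

\paragraph*{Gates}
Let $g$ be the smallest power of two that is at least $95q/\eta$. Divide each side of each cell into $g$ equal intervals and call their midpoints \emph{gates}. In a cell $C$, draw the straight line between any two gates on different sides, and between the center and each gate. Turn the gates, the center and all crossings into vertices. The result is a plane graph $\Gamma_C$ of constant size that meets the boundary of $C$ only in gates. Let $\Gamma$ be the union of these graphs.

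\paragraph*{Dissection and portals}
For a \emph{shift} $\theta\in\{0,\dots,\Delta-1\}$, the \emph{root} is the square $[-\theta,2\Delta-\theta]^2$. Split it recursively into four equal children until cells are reached. The squares obtained are the \emph{dissection squares}. There are fewer than $6\Delta^2$ of them. The algorithm tries every shift.

Let $\rho=\log_2(2\Delta)$, and let $\kappa$ be the smallest power of two that is at least $\rho g$. So $\kappa=O(\log n)$. The sides of a dissection square $S$ with side length $L$ are divided into open intervals of length
\[
w(S)=\max\{1/g,\ L/\kappa\}.
\]
These are the \emph{windows} of $S$, and their midpoints are the \emph{portals} of $S$. A square has at most $4\kappa$ portals, and the portals of a cell are its gates. Adjacent squares of equal size have the same portals on their common side. Each gate on the boundary $\partial S$, and each window of a child of $S$ on $\partial S$, lies in exactly one window of $S$.

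For a family of walks in $\Gamma$, let $N_S$ be the total number of times that the walks cross $\partial S$. The next lemma is the usual shifting argument~\cite{Arora98}. As in~\cite{Sitters21}, it holds for a constant number of budgets simultaneously.

\begin{lemma}\label{lem:walks}
Suppose that a feasible solution exists. Then there is a shift such that, for every class $c$, there are $m_c$ walks in $\Gamma$ from $a_c$ to $b_c$ that visit the points assigned to $c$ and have the following properties.
\begin{itemize}\setlength\itemsep{0mm}
\item[(i)] Each edge of $\Gamma$ is used at most $2n$ times, and each visit to a gate is a crossing into the adjacent cell.
\item[(ii)] $N_S\le4n$ for all dissection squares $S$, and $N_S=0$ for the root.
\item[(iii)] The total length of the walks plus $11\sum_SN_Sw(S)$ is at most $(1+\eta)(B_c+3n)$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider a class and its at most $2n$ straight edges. Moving their ends to cell centers makes each edge longer by at most $\sqrt2$. So their total length becomes $W\le B_c+3n$. The number $N$ of crossings with grid lines equals the total $\ell_1$-length, and hence $N\le\sqrt2W$. An edge that passes through a grid corner is taken to cross the vertical line first and the horizontal line second.

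Move each crossing to the nearest gate on the side that is crossed. This gives walks in $\Gamma$ of total length at most $W+N/g$. The sequence of cells along one straight edge is monotone in both coordinates. So it enters and leaves any dissection square, and in particular any cell, at most once. All crossings are in the interior of $[0,\Delta]^2$. This proves (i) and (ii).

Take $\theta$ uniformly at random. For $L\in\{1,2,4,\dots,\Delta\}$, a given crossing is on the boundary of dissection squares of side $L$ with probability $1/L$. In that case it counts for two such squares. Hence
\[
\mathbb{E}\Big[\sum_SN_Sw(S)\Big]\le\sum_L\frac{2N}{L}\Big(\frac1g+\frac L\kappa\Big)\le2N\Big(\frac2g+\frac\rho\kappa\Big)\le\frac{6N}{g}.
\]
Divide by $N$ and add over the classes with $N>0$. It follows that for some shift, every class satisfies $\sum_SN_Sw(S)\le6qN/g$. The quantity in (iii) is then at most
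\[
W+67qN/g\le(1+95q/g)W\le(1+\eta)W.\qedhere
\]
\end{proof}

\subsection{Rounding the flow}

In this subsection we fix a class and write $a,b,m$ for $a_c,b_c,m_c$. We consider directed multigraphs whose vertices are points of the plane and whose arcs have Euclidean length. Connectivity always ignores directions. The \emph{excess} of such a graph is the vector of outdegrees minus indegrees. A union of $m$ paths from $a$ to $b$ has excess
\[
\beta=m(\mathbf 1_a-\mathbf 1_b).
\]
Let $\beta(S)$ be the sum of $\beta$ over the points in a square $S$.

For a finitely supported integer vector $z$ with sum zero, let $\|z\|$ be the minimum length of a directed multigraph with excess $z$. This is the cost of a minimum matching between the positive and the negative units of $z$. We have $\|z\|=\|{-z}\|$ and $\|z+z'\|\le\|z\|+\|z'\|$.

\begin{definition}
Let $S$ be a dissection square that is not a cell, and fix a numbering $p_1,\dots,p_K$ of its portals in cyclic order. An integer vector $x$ on these portals is \emph{compact} if its sum is $-\beta(S)$ and there is a $u\in\{1,\dots,4n\}$ such that $x(p_1),\dots,x(p_{K-1})$ are multiples of $u$ and $\sum_{j<K}|x(p_j)|\le5\kappa u$.
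\end{definition}

\begin{lemma}\label{lem:compact}
(a) There are at most $4n\cdot2^{13\kappa}$ compact vectors for $S$.

(b) Let $e$ be an integer vector on the gates of $\partial S$ with sum $-\beta(S)$ and $\sum_v|e(v)|\le N\le4n$. Then there is a compact vector $x$ with $\|x-e\|\le5Nw(S)$.
\end{lemma}
\begin{proof}
(a) The vector is determined by $u$ and by the integers $x(p_j)/u$ for $j<K$. There are fewer than $4\kappa$ of these integers, and their absolute values add up to at most $5\kappa$. This leaves at most $\binom{9\kappa}{4\kappa}\le2^{9\kappa}$ choices for the absolute values and $2^{4\kappa}$ choices for the signs.

(b) Let $e'(p_j)$ be the sum of $e$ over the window of $p_j$. Then $\|e-e'\|\le Nw(S)/2$. Let $u=\max\{1,\lceil N/\kappa\rceil\}$, so that $N\le\kappa u$ and $u-1\le N/\kappa$. Define the prefix sums $F_j=e'(p_1)+\dots+e'(p_j)$. Put $F'_j=u\lfloor F_j/u\rfloor$ for $0\le j<K$, put $F'_K=F_K$, and let
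\[
x(p_j)=F'_j-F'_{j-1}.
\]
Then $|x(p_j)|\le|e'(p_j)|+u$. So $\sum_{j<K}|x(p_j)|\le N+4\kappa u\le5\kappa u$, and $x$ is compact.

For each $j<K$, take $F_j-F'_j$ arcs from $p_j$ to $p_{j+1}$. This number is between $0$ and $u-1$, and the arcs together have excess $e'-x$. If $S$ has side $L$, then their length is at most $4L(u-1)\le4LN/\kappa\le4Nw(S)$.
\end{proof}

\subsection{Configurations and the dynamic program}

Let $B'_c=(1+\eta)B_c+7n$ and $\xi=1/(6\Delta^2)$. A partition of points on $\partial S$ is \emph{noncrossing} if there are no four points in cyclic order such that the first and third are in one block and the second and fourth are in another.

\begin{definition}
A \emph{configuration} for a dissection square $S$ gives for each class $c$:
\begin{itemize}\setlength\itemsep{0mm}
\item[-] an integer vector $x$ on the portals of $S$;
\item[-] a set $U$ of portals of $S$ and a partition $\Pi$ of $U\cup\{*\}$, where the symbol $*$ stands for $a_c$;
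\item[-] a multiple $\lambda$ of $\xi$ with $0\le\lambda\le B'_c$.
\end{itemize}
If $S$ is not a cell, then $x$ must be compact and $\Pi$ must be noncrossing on $U$.
\end{definition}

\paragraph*{Cells}
For a cell $C$, we enumerate for each class a directed multigraph $H_C$ that uses every edge of $\Gamma_C$ at most $2n$ times in each direction. Its excess must equal $\beta$ at all vertices of $\Gamma_C$ that are not gates. From $H_C$ we read off the following data. The vector $x$ is the excess at the gates, and $U$ is the set of gates that are incident to an arc. The partition $\Pi$ is given by the components of $H_C$, where $*$ is identified with the center of $C$ if this center is $a_c$, and forms a block by itself otherwise. The number $\lambda$ is the length of $H_C$ rounded up to a multiple of $\xi$.

The class is \emph{present} in $C$ if the center of $C$ is $a_c$ or is connected to a gate in $H_C$. A configuration for $C$ is \emph{valid} if it arises from graphs $H_C$ such that each point of $X$ in $C$ is eligible for a class that is present.

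\paragraph*{Larger squares}
Let $S$ have children $S_1,\dots,S_4$ and take one configuration for each child. For a given class, denote their data by $x_i,U_i,\Pi_i,\lambda_i$. Let $O$ be the set of portals in $U_1\cup\dots\cup U_4$ that lie on $\partial S$. For $p\in O$, let $\pi(p)$ be the portal of $S$ whose window contains $p$. Let $\approx$ be the equivalence relation on $U_1\cup\dots\cup U_4\cup\pi(O)\cup\{*\}$ that is generated by the blocks of $\Pi_1,\dots,\Pi_4$ and the pairs $\{p,\pi(p)\}$. A portal that is shared by two children is a single element here.

\begin{definition}\label{def:valid}
A configuration for $S$ is \emph{valid} if there are valid configurations for its children such that the following holds for every class.
\begin{enumerate}\setlength\itemsep{0mm}
\item $U=\pi(O)$, every equivalence class of $\approx$ meets $U\cup\{*\}$, and every block of $\Pi$ is contained in an equivalence class of $\approx$.
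\item With $z_S=x-(x_1+\dots+x_4)$, the number $\lambda$ equals $\lambda_1+\dots+\lambda_4+\|z_S\|+|O|\,w(S)$, rounded up to a multiple of $\xi$.
\end{enumerate}
\end{definition}

In a valid configuration of a cell $C$, the sum of $x$ is $-\beta(C)$. For larger squares the corresponding property is part of compactness. Hence $z_S$ has sum zero and $\|z_S\|$ is defined.

\begin{algorithm}[h]
\caption{The dynamic program}\label{alg:dp}
\begin{algorithmic}
\For{every shift $\theta$}
\State Compute all valid configurations bottom up, and store a witness for each.
\State Accept if the root has a valid configuration with $x=0$ and $U=\emptyset$ for all classes.
\EndFor
\State Fail if no shift is accepted.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sound}
If Algorithm~\ref{alg:dp} accepts, then we can construct an $\eta$-feasible solution.
\end{lemma}
\begin{proof}
The witnesses give one configuration for each dissection square, and graphs $H_C$ for the cells. Assign each point to a class that is present in its cell and for which it is eligible.

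Fix a class, and write $x_S$ for its vector at $S$. Let $G$ consist of the graphs $H_C$ and, for every square $S$ that is not a cell, of
\begin{itemize}\setlength\itemsep{0mm}
\item[-] two opposite arcs between $p$ and $\pi(p)$ for each $p\in O$ with $p\ne\pi(p)$;
\item[-] a shortest graph with excess $z_S$.
\end{itemize}
Since $|p-\pi(p)|\le w(S)/2$, the length of $G$ is at most the number $\lambda$ of the root, and hence at most $B'_c$.

The graphs $H_C$ have total excess $\beta+\sum_Cx_C$. The sum of the vectors $z_S$ telescopes to $x_{\text{root}}-\sum_Cx_C=-\sum_Cx_C$. So $G$ has excess $\beta$.

Read $*$ as the point $a$. We claim that for each square $S$, every block of $\Pi$ lies in one component of $G$, and every point in $S$ that is assigned to the class is connected in $G$ to an element of $U\cup\{*\}$. For cells this holds by definition. If it holds for the children of $S$, then equivalent elements under $\approx$ are connected in $G$, and condition~1 gives the claim for $S$. At the root $U=\emptyset$, so all assigned points are in the component of $a$.

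The excess sums to zero on every component, so $b$ is in this component too. Add $m$ dummy arcs from $b$ to $a$, which are loops if $a=b$. The component becomes Eulerian. Deleting the dummy arcs from an Euler tour leaves $m$ paths from $a$ to $b$ that visit all assigned points.

Finally, undo the move to cell centers. This costs at most $\sqrt2$ per point and $\sqrt2$ per path, so at most $3n$ in total. The resulting length is at most $(1+\eta)B_c+10n\le(1+\eta)B_c+\eta D$.
\end{proof}

\begin{lemma}\label{lem:complete}
If a feasible solution exists, then Algorithm~\ref{alg:dp} accepts.
\end{lemma}
\begin{proof}
Take the shift and the walks of Lemma~\ref{lem:walks}, and fix a class. Let $H$ be the union of its walks, and let $H_S$ be the part of $H$ in a square $S$. Every vertex on a walk is connected to $a$. For the cells we use the graphs $H_C$, which are among those enumerated. If a point in $C$ is assigned to the class, then a walk visits the center of $C$, so the class is present. We now define the data for the larger squares.

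\emph{Connectivity.} Let $U$ be the set of portals of $S$ whose windows contain a gate of $H$. Then $U=\pi(O)$. Let $\Pi$ be given by the connected components of the union of the drawing of $H_S$ and the open windows of $U$. The symbol $*$ joins the portals in the component of $a$, if there are any. Since $\Gamma$ is a plane graph, these components arise from those of $H_S$ by joining gates that lie in a common window. They are disjoint connected polygonal subsets of $S$, so $\Pi$ is noncrossing on $U$.

To check condition~1, give each gate of $H$ on the boundary of a child $S_i$ a label, namely the portal of its window in $S_i$. A gate on two children gets the same label from both. Give $a$ the label $*$. A path in $H_S$ between two labeled vertices splits at labeled gates into subpaths that each lie in one child. Hence the labels of its ends are equivalent under $\approx$. Moreover, the label of a gate on $\partial S$ is equivalent to the portal of its window in $S$. It follows that each block of $\Pi$ lies in an equivalence class. Also, every labeled gate is connected to $a$ in $H$, and is therefore connected in $H_S$ to $a$ or to a gate on $\partial S$. So every equivalence class meets $U\cup\{*\}$.

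\emph{Flow.} Let $e_S=\sum_{C\subseteq S}x_C$. By flow conservation, $e_S$ vanishes at the gates in the interior of $S$. Its sum is $-\beta(S)$, and its absolute values add up to at most $N_S\le 4n$. Lemma~\ref{lem:compact} gives a compact vector $x_S$ with
\[
\|x_S-e_S\|\le5N_Sw(S).
\]
For cells the same bound holds since $x_C=e_C$. For the root we get $x_S=e_S=0$. As $e_S=\sum_ie_{S_i}$, we have
\[
\|z_S\|\le\|x_S-e_S\|+\sum_{i=1}^4\|x_{S_i}-e_{S_i}\|.
\]
Each square occurs in at most two of these inequalities. So $\sum_S\|z_S\|\le10\sum_SN_Sw(S)$.

\emph{Length.} Define $\lambda$ by condition~2. The windows of the portals in $O$ are disjoint and each contains a crossing of $\partial S$, so $|O|\le N_S$. All roundings together add at most $6\Delta^2\xi=1$. By Lemma~\ref{lem:walks}(iii), every $\lambda$ is at most $(1+\eta)(B_c+3n)+1\le B'_c$.

Doing this for all classes gives a valid configuration for every square. At the root, $x=0$ and $U=\emptyset$ for all classes.
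\end{proof}

\paragraph{Running time}
There are $O(n)$ shifts and $O(n^2)$ dissection squares. Since $\Gamma_C$ has constant size, there are $n^{O(1)}$ choices for the graphs in a cell. For a larger square and one class, there are $4n\cdot 2^{O(\kappa)}$ compact vectors and $n^{O(1)}$ values of $\lambda$. The number of noncrossing partitions of $K$ points is a Catalan number and is at most $4^K$, so there are $2^{O(\kappa)}$ pairs $(U,\Pi)$. As $\kappa=O(\log n)$ and $q$ is constant, all configurations can be listed in polynomial time. Definition~\ref{def:valid} is checked by trying all configurations of the children and solving a matching problem of polynomial size for each class. This completes the proof of Theorem~\ref{th:paths}.

\section{An approximation scheme for arbitrary speeds}\label{sec:speeds}

We now solve the problem of Section~\ref{sec:limits} for arbitrary limits. Round each limit up to a power of $1+\eps$, and let $Q=1/\eps$. For an integer $s$, a salesman with limit $T$ belongs to \emph{group} $s$ if $Q^s\le T<Q^{s+1}$. A group contains $\const$ different limits.

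Let $\delta(p)$ be the distance from $p$ to the nearest depot. Choose integers $s_0<s_1$ such that $2Q^{s_0}<\delta(p)\le Q^{s_1}$ for all input points, and such that all nonempty groups lie strictly between $s_0$ and $s_1$. We can take $s_1-s_0$ polynomial in the size of the input. Given radii $R_s\in[Q^s,2Q^s]$, we define \emph{ring} $s$ as the set of input points with
\[
R_{s-1}<\delta(p)\le R_s\qquad(s_0<s\le s_1).
\]
The rings partition the input points. A salesman of group $s$ who respects his limit $T$ only reaches points with $\delta(p)\le T/2<Q^{s+1}$. So he visits no ring beyond $s+1$.

In Sections~\ref{sec:errands} and~\ref{sec:splits} we fix tours that respect the limits, assign every input point to one tour that visits it, and simplify the structure of this solution. We choose the radii in increasing order of $s$. When we treat group $s$, the radii $R_j$ with $j<s$ are already fixed. The algorithm follows in Section~\ref{sec:sweep}.

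\subsection{Splitting off the inner rings}\label{sec:errands}

We use the following form of the patching argument of Karp~\cite{Karp77}.

\begin{lemma}\label{lem:patch}
Suppose that a polygonal tour of length $W$ meets a closed disk of radius $R$. Then there are two tours through the center of the disk, of total length at most $W+30R$, such that the first contains the part of the given tour in the disk and the second contains the rest.
\end{lemma}
\begin{proof}
If the tour lies in the open disk, then connect it to the center and back, and let the second tour be the center alone. Otherwise, cut the tour where it meets the circle. The inner pieces together with the circle form a connected graph whose vertices of odd degree lie on the circle. Pair consecutive odd vertices by arcs of the circle, and add two copies of a radius. This gives an Eulerian graph through the center, at an extra length of at most $(4\pi+2)R<15R$. Do the same for the outer pieces.
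\end{proof}

Consider a salesman of group $s$ with limit $T$. For $j=s_0+1,\dots,s-1$, and for each depot $r$ in turn, check whether a point that is still assigned to his tour lies within distance $R_j$ of $r$. If so, apply Lemma~\ref{lem:patch} to this disk. The first tour takes over the assigned points in the disk and is called an \emph{errand} for $(j,r)$. The second tour replaces the tour of the salesman. Every depot in the disk that was on the old tour is put back by a round trip from $r$, and the tour is shortcut to its assigned points and depots. One such step increases the total length by at most $(30+2d)R_j\le64dQ^j$.

We call what remains the \emph{main tour}. Its points are in rings $s$ and $s+1$. It passes through the depot of the salesman and through every depot at which he has an errand. The points of an errand for $(j,r)$ are in ring $j$, since those of smaller rings were removed earlier. We replace each errand by a shortest tour through $r$ and its points. Its length is then at most $2R_j\le4Q^j$ times its number of points.

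Let $e_{j,r}$ be the length of the errand for $(j,r)$, rounded up to a multiple of $Q^j$. It is zero if there is no such errand. Define running totals by $y_{s_0,r}=0$ and
\begin{equation}\label{eq:y}
y_{j,r}=e_{j,r}+Q^j\lceil y_{j-1,r}/Q^j\rceil\qquad(s_0<j<s).
\end{equation}
Each $y_{j,r}/Q^j$ is an integer, and so $y_{j,r}/Q^j\le e_{j,r}/Q^j+y_{j-1,r}/Q^{j-1}$. Hence $y_{j,r}/Q^j$ is at most four times the number of points of the salesman. We call $\alpha_r=y_{s-1,r}$ his \emph{allowance} at $r$.

The two roundings add at most $2Q^j$ for each pair $(j,r)$. Since $Q^{s-1}\le\eps T$, the length of the main tour plus $\sum_r\alpha_r$ is at most
\begin{equation}\label{eq:main}
T+66d^2\sum_{j<s}Q^j\le(1+67d^2\eps)T\le2T.
\end{equation}

\begin{definition}\label{def:ext}
An \emph{extended type} in group $s$ is a type $a_0,\dots,a_\ell$ for a depot and a limit $T$ of this group, together with a nonnegative multiple $\alpha_r$ of $Q^{s-1}$ for each depot $r$. We require that
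\[
\ell\tau+\sum_r\alpha_r\le(1+68d^2\eps)T,
\]
and that every depot $r$ with $\alpha_r>0$ is within distance $2\tau$ of one of $a_0,\dots,a_\ell$.
\end{definition}

By~\eqref{eq:main}, we can apply Lemma~\ref{lem:type} to the main tours, and every salesman gets an extended type. From now on, bundles are formed by main tours of the same extended type. There are $\const$ extended types in a group. So a group has at most $q_0=\const$ bundles.

Let $E_{j,r}$ and $Y_{j,r}$ be the sums of $e_{j,r}$ and of $y_{j,r}$ over all salesmen in groups larger than $j$, with $E_{s_0,r}=0$. Both belong to $\{0,Q^j,2Q^j,\dots,4nQ^j\}$. Let $A_{j,r}$ be the sum of the allowances at $r$ in group $j$. Then $Y_{j-1,r}-A_{j,r}$ is the sum of $y_{j-1,r}$ over the groups larger than $j$. So~\eqref{eq:y} gives
\begin{equation}\label{eq:carry}
Y_{j,r}\ \ge\ E_{j,r}+\max\{0,\ Y_{j-1,r}-A_{j,r}\}\qquad(s_0<j\le s_1).
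\end{equation}
Also, $Y_{s_0,r}=Y_{s_1,r}=0$.

\subsection{Dividing a bundle over two rings}\label{sec:splits}

Consider a bundle of group $s$ with $m$ paths from $a$ to $b$, and let $\tau=\eps^2T$ belong to its limit $T$. Let $\sigma=\eps^2Q^s/q_0$, so that $\sigma\le\tau<q_0Q\sigma$. The \emph{transfer points} of the bundle are $b$ and the points of $a+\sigma\ZZ^2$ within distance $3\tau$ of $a$. A \emph{strand} of the bundle is a triple $(j,u,v)$, where $j\in\{s,s+1\}$ and $u,v$ are transfer points. It stands for paths from $u$ to $v$ that serve only ring $j$. A bundle has at most $q_1=\const$ strands.

\begin{definition}
A \emph{split} of the bundle selects some of its strands, and gives each of them a multiplicity in $\{1,\dots,2n\}$ and a budget that is a nonnegative multiple of $\eps m\tau/q_1$. The budgets must add up to at most $(1+4\eps)m\tau$. The multigraph that has an arc from $u$ to $v$ for each copy of a strand $(j,u,v)$ must decompose into $m$ walks from $a$ to $b$.
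\end{definition}

A bundle has $n^{\const}$ splits. By the Euler tour argument in Lemma~\ref{lem:sound}, the last condition is tested by checking degrees and connectivity.

\begin{lemma}\label{lem:split}
We can choose $R_s$ and a split of each bundle of group $s$ with the following property. For each selected strand $(j,u,v)$ there are paths from $u$ to $v$, as many as its multiplicity and of total length at most its budget. Every point of ring $j$ that is assigned to a main tour of group $s$ is eligible for some bundle and lies on a path of a strand $(j,u,v)$ of that bundle.
\end{lemma}
\begin{proof}
Assign each point of a main tour to one segment that contains it, and shortcut each segment to its assigned points. Take $R_s$ uniformly at random in $[Q^s,2Q^s]$. Say that an edge $pp'$ between consecutive input points of a segment is \emph{cut} if exactly one of $\delta(p),\delta(p')$ is at most $R_s$. Since $\delta$ is $1$-Lipschitz, this has probability at most $|p-p'|/Q^s$.

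Reroute each cut edge $pp'$ through the transfer point nearest to $p$. As $p$ is within distance $2\tau$ of $a$, this transfer point is within distance $\sigma$ of $p$, and the detour is at most $2\sigma$. A bundle has length at most $2m\tau$, so its expected total detour is at most
\[
2\sigma\cdot2m\tau/Q^s=4\eps^2m\tau/q_0\le\eps m\tau/q_0 .
\]
Divide by $\eps m\tau$ and add over the at most $q_0$ bundles. It follows that for some $R_s$, every bundle has a detour of at most $\eps m\tau$.

Now cut the segments at the inserted transfer points. A bundle falls into at most $m+n\le2n$ pieces, of total length at most $(1+3\eps)m\tau$. The points assigned to one piece are all in ring $s$ or all in ring $s+1$, whatever the later choice of $R_{s+1}$ is. A piece without points is counted for ring $s$. Group the pieces into strands by ring and endpoints, and round the total length of each strand up to a multiple of $\eps m\tau/q_1$. The rounding adds at most $\eps m\tau$.
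\end{proof}

\subsection{The dynamic program over the rings}\label{sec:sweep}

\begin{definition}
A \emph{state} at index $s\in\{s_0,\dots,s_1\}$ consists of
\begin{enumerate}\setlength\itemsep{0mm}
\item the set of input points with $\delta(p)\le R_s$, for some $R_s\in[Q^s,2Q^s]$;
\item the number of salesmen of each extended type in group $s$, in agreement with the number of salesmen that have each depot and limit;
\item a split of each bundle of group $s$;
\item numbers $E_{s,r},Y_{s,r}\in\{0,Q^s,\dots,4nQ^s\}$ for each depot $r$.
\end{enumerate}
For $s\in\{s_0,s_1\}$ we require $E_{s,r}=Y_{s,r}=0$.
\end{definition}

There are at most $n+1$ sets in item~1, and $n^{\const}$ states at each index. Item~2 determines the numbers $A_{s,r}$.

A state at $j-1$ and a state at $j$ determine ring $j$. They also define an instance of the budgeted $m$-paths problem, which we call the \emph{ring instance}. Its point set is ring $j$, and it has two kinds of classes.
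\begin{itemize}\setlength\itemsep{0mm}
\item[-] There is a class for each selected strand $(j,u,v)$ of a bundle in group $j-1$ or $j$. It has the endpoints, multiplicity and budget of the strand. A point is eligible if it is eligible for the bundle.
\item[-] There is a class for each depot $r$ with $E_{j,r}>0$. It asks for one path from $r$ to $r$ with budget $E_{j,r}$. A point is eligible if it is within distance $2Q^j$ of $r$.
\end{itemize}
There are at most $2q_0q_1+d$ classes. In groups $j-1$ and $j$ we have $\eps^3Q^j\le\tau<\eps Q^j$. The distances that matter for a strand are at most $6\tau$, so we can take $D=2Q^j$. We apply Theorem~\ref{th:paths} with $2n$ in place of $n$ and with $\eta=\eps^4/(2q_1)$. Then
\begin{equation}\label{eq:eta}
\eta D=\eps^4Q^j/q_1\le\eps\tau/q_1 .
\end{equation}

\begin{algorithm}[h]
\caption{Arbitrary speeds}\label{alg:speeds}
\begin{algorithmic}
\For{$j=s_0+1,\dots,s_1$ and every pair of a state at $j-1$ and a state at $j$}
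\State Run the algorithm of Theorem~\ref{th:paths} on the ring instance.
\State Link the two states if it does not fail and~\eqref{eq:carry} holds for all depots.
\EndFor
\State Find a chain of linked states from index $s_0$ to index $s_1$, and turn it into tours.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
If there are tours that respect the limits, then a chain exists.
\end{lemma}
\begin{proof}
Take the states given by Sections~\ref{sec:errands} and~\ref{sec:splits}. They satisfy~\eqref{eq:carry}. Each point of ring $j$ is assigned to a main tour of group $j-1$ or $j$, or to an errand for some $(j,r)$. Lemma~\ref{lem:split} provides paths for the points of the first kind. All errands for $(j,r)$ pass through $r$, so they can be concatenated into one tour of length at most $E_{j,r}$. Hence every ring instance has a feasible solution, and consecutive states are linked.
\end{proof}

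\begin{lemma}
From any chain we can construct tours that visit all input points, such that a salesman with limit $T$ travels at most $(1+O(d^2\eps))T$.
\end{lemma}
\begin{proof}
The rings defined by the chain partition the input points, and we have an $\eta$-feasible solution for each ring instance. Give the salesmen extended types as prescribed by the states.

Consider a bundle of group $s$. The solutions for rings $s$ and $s+1$ contain paths for all its selected strands. By the definition of a split, these paths can be concatenated into $m$ paths from $a$ to $b$. By~\eqref{eq:eta}, their total length is at most
\[
(1+\eta)(1+4\eps)m\tau+q_1\cdot\eps\tau/q_1\le(1+6\eps)m\tau .
\]
Apply Lemma~\ref{lem:assemble} to each extended type. Every salesman gets a tour of length at most $(1+13\eps)\ell\tau+2\eps T$ that passes through all anchor points of his type. These tours visit all points that were assigned to strands.

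It remains to hand out the errands. Fix a depot $r$. If $E_{j,r}>0$, then $E_{j,r}\ge Q^j=D/2$. So the tour computed for this class has length at most $(1+3\eta)E_{j,r}\le(1+\eps)E_{j,r}$. After shortcutting, it lies within distance $2Q^j$ of $r$.

We go through $j=s_0+1,\dots,s_1$ and maintain a \emph{pending path} that ends in $r$. After step $j$, it lies within distance $2Q^j$ of $r$ and has length at most $(1+\eps)Y_{j,r}$. Initially it is the point $r$. In step $j$, each salesman of group $j$ with $\alpha_r>0$ removes an initial piece of length $(1+\eps)\alpha_r$ from the pending path, or all of it if less is left. The remainder has length at most $(1+\eps)\max\{0,Y_{j-1,r}-A_{j,r}\}$. We then append the tour computed for $(j,r)$, if there is one. By~\eqref{eq:carry}, the invariant is preserved. Since $Y_{s_1,r}=0$, everything is handed out in the end.

A piece that is taken by a salesman of group $j$ lies within distance $2Q^{j-1}\le2\eps T$ of $r$. By Definition~\ref{def:ext}, his tour passes within distance $2\tau$ of $r$. So he can add the piece to his tour at a cost of at most $(1+\eps)\alpha_r+4\eps T+4\tau$. Summing over the depots, he travels at most
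\[
(1+13\eps)\Big(\ell\tau+\sum_r\alpha_r\Big)+2\eps T+8d\eps T\le(1+O(d^2\eps))T.\qedhere
\]
\end{proof}

\paragraph{Running time}
There are polynomially many indices and $n^{\const}$ states at each. Every ring instance has $\const$ classes and $1/\eta=\const$, so it is solved in time $n^{\const}$. A chain is a path in a layered graph of polynomial size. This completes the proof of Theorem~\ref{th:main}.

\section{Generalizations}\label{sec:general}

Two consequences of Theorem~\ref{th:main} are immediate. The first concerns distance-constrained routing in the plane, where one minimizes the number of tours of length at most $T$ from one depot. By trying all $k$, we obtain at most the optimal number of tours, each of length at most $(1+\eps)T$. Second, for unit speeds the number of depots may be unbounded, as long as they can be covered by a constant number of disks of radius $\OPT$. Moving them to a grid of spacing about $\eps\OPT$ leaves a constant number of locations and changes each tour by $O(\eps\OPT)$. Without such a condition there is no PTAS, as a standard reduction with wires shows.

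\begin{proof}[Proof of Theorem~\ref{th:hard}]
Satisfiability is NP-complete for formulas with a planar incidence graph in which each clause has two or three literals and each variable occurs three times, twice with one sign and once with the other~\cite{DJPSY94}. By renaming, each variable occurs twice positively. The incidence graph has maximum degree three. Hence it has a plane drawing on a grid of polynomial size, with edges along grid lines, that can be computed in polynomial time~\cite{Valiant81}. Scale this drawing by a large constant. All points below have integer coordinates, and each depot has one salesman of speed one.

Replace each variable by the following gadget, given in local coordinates. There is a depot at $(0,0)$, there are \emph{positive} input points at $(1,0)$ and $(2,0)$, and there is a \emph{negative} input point at $(-2,0)$. The three edges of the variable become \emph{wires}. The two positive wires leave upward from $(1,0)$ and to the right from $(2,0)$. The negative wire leaves to the left from $(-2,0)$. The gadget or its mirror image agrees with the cyclic order of the edges in the drawing. So we can reroute the edges within a box of constant size around the variable. We do this such that all straight parts have length at least $10$, and such that disjoint straight parts are at distance at least $10$, except at the starting points just described. The wires of a clause end in a common input point and arrive from different directions.

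Put input points on each wire, including its ends and bends, such that consecutive points are at distance $3$ or $4$ and the first distance is $4$. Between any two consecutive points, put a depot that is within distance $2$ of both.

A tour shorter than $2\sqrt5$ only reaches integer points within distance $2$ of its depot. For a depot on a wire, the only such input points are its two neighbors. It can serve either one at length at most $4$, but needs length at least $6$ for both. The depot of a variable only reaches its own three points. It can serve both positive points, or the negative point, at length $4$, but needs length at least $6$ for points of both signs.

Suppose that the formula is satisfiable. Let each variable serve the points of its true literal. On the wires of true literals, each salesman serves his neighbor in the direction of the clause. On the other wires, he serves his neighbor in the direction of the variable. All points are visited and the makespan is at most $4$.

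Conversely, suppose that the makespan is less than $2\sqrt5$. The point of each clause is served by the last salesman of one of its wires. This forces all salesmen of that wire to move in the direction of the clause. So the first point of the wire is served by the salesman of the variable. He serves points of one sign only, and these signs define a satisfying assignment. Hence it is NP-hard to distinguish $\OPT\le4$ from $\OPT\ge2\sqrt5$.
\end{proof}

The reduction of Section~\ref{sec:reduction} does not depend on the dimension being two, but the running time in Section~\ref{sec:dp} does. There we used that a square needs only $O(\log n)$ portals and that the partitions are noncrossing. We leave open whether the min-max mTSP with an arbitrary number of salesmen has a PTAS in higher dimensions or in planar graphs. The variant with capacities, which was also proposed in~\cite{MM21}, is not covered by our results.

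\begin{thebibliography}{99}

\bibitem{AHL06}
E.~M. Arkin, R.~Hassin, A.~Levin.
Approximations for minimum and min-max vehicle routing problems.
\emph{Journal of Algorithms} 59:1--18, 2006.

\bibitem{Arora98}
S.~Arora.
Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems.
\emph{Journal of the ACM} 45(5):753--782, 1998.

\bibitem{BP19}
A.~Becker, A.~Paul.
A framework for vehicle routing approximation schemes in trees.
In \emph{Algorithms and Data Structures (WADS)}, pages 112--125, 2019.

\bibitem{DJPSY94}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, M.~Yannakakis.
The complexity of multiterminal cuts.
\emph{SIAM Journal on Computing} 23(4):864--894, 1994.

\bibitem{EGKRS04}
G.~Even, N.~Garg, J.~K\"onemann, R.~Ravi, A.~Sinha.
Min-max tree covers of graphs.
\emph{Operations Research Letters} 32:309--315, 2004.

\bibitem{FHK78}
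G.~N. Frederickson, M.~S. Hecht, C.~E. Kim.
Approximation algorithms for some routing problems.
\emph{SIAM Journal on Computing} 7(2):178--193, 1978.

\bibitem{FGMRS26}
Z.~Friggstad, F.~Grandoni, R.~Mousavi, K.~Ren, M.~R. Salavatipour.
A PTAS for Euclidean capacitated vehicle routing.
arXiv:2611.19018, 2026.

\bibitem{GMNR16}
I.~L. G{\o}rtz, M.~Molinaro, V.~Nagarajan, R.~Ravi.
Capacitated vehicle routing with nonuniform speeds.
\emph{Mathematics of Operations Research} 41(1):318--331, 2016.

\bibitem{HS88}
D.~S. Hochbaum, D.~B. Shmoys.
A polynomial approximation scheme for scheduling on uniform processors: using the dual approximation approach.
\emph{SIAM Journal on Computing} 17(3):539--551, 1988.

\bibitem{Karp77}
R.~M. Karp.
Probabilistic analysis of partitioning algorithms for the traveling-salesman problem in the plane.
\emph{Mathematics of Operations Research} 2(3):209--224, 1977.

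\bibitem{KT59}
A.~N. Kolmogorov, V.~M. Tikhomirov.
$\eps$-entropy and $\eps$-capacity of sets in function spaces.
\emph{Uspekhi Matematicheskikh Nauk} 14(2):3--86, 1959.

\bibitem{Li26}
H.~Li.
Improved approximations for vehicle routing with nonuniform speeds.
arXiv:2610.12195, 2026.

\bibitem{Mitchell99}
J.~S.~B. Mitchell.
Guillotine subdivisions approximate polygonal subdivisions: a simple polynomial-time approximation scheme for geometric TSP, $k$-MST, and related problems.
\emph{SIAM Journal on Computing} 28(4):1298--1309, 1999.

\bibitem{MM21}
M.~Monroe, D.~M. Mount.
A PTAS for the min-max Euclidean multiple TSP.
arXiv:2112.04325, 2021.

\bibitem{Sitters21}
R.~Sitters.
Polynomial time approximation schemes for the traveling repairman and other minimum latency problems.
\emph{SIAM Journal on Computing} 50(5):1580--1602, 2021.

\bibitem{Sitters25}
R.~Sitters.
An $n^{O(\log\log n)}$ time approximation scheme for capacitated VRP in the Euclidean plane.
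arXiv:2507.15549, 2025.

\bibitem{Valiant81}
L.~G. Valiant.
Universality considerations in VLSI circuits.
\emph{IEEE Transactions on Computers} C-30(2):135--140, 1981.

\end{thebibliography}

\end{document}
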